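# Adaptive variational Bayes without a model space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing adaptive guarantees for variational neural networks rely on a collection of models or on specially designed priors. The method used in practice fits one large network, with independent Gaussian priors, a factorized Gaussian variational family and the ordinary evidence lower bound. We prove that this method adapts by itself. For a general sum of $M$ nonlinear units, the variational mean satisfies an oracle inequality over all smaller networks, in which the surplus width costs only powers of $\log M$. For shallow ReLU networks this gives minimax rates up to a logarithmic factor, and the whole variational posterior contracts for widths up to nearly the sample size $n$. The adaptation is caused by the variational approximation. Under the same prior the original posterior is polynomially slower, and in dimension at least three it is inconsistent once $M\ge n^{3/2}$. We also show that a single deep network, with bottlenecks, connections to the output and suitably scaled Gaussian priors, adapts to all compositional Hölder classes at any polynomial width $M\ge n$. None of the results uses tempering.

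## 1. Introduction

A nonparametric estimator performs well only if its complexity matches that of the unknown signal. A procedure that finds this match from the data is called *adaptive*. The usual Bayesian route to adaptation lists models of many sizes and discounts the large ones through the prior.

Ohn and Lin (2024) developed this route for variational Bayes, building on the contraction theory of Zhang and Gao (2020); see also Alquier and Ridgway (2020). Their method fits every model in a list and averages the fits, with weights determined by the evidence lower bound (ELBO). For neural networks with uniform priors and uniform variational families, it adapts to smoothness and to compositional structure. Ohn et al. (2026) shorten the list by early stopping.

Practice is different. One chooses a single large network, puts independent Gaussian priors on its weights, and maximizes the ELBO over factorized Gaussians (Graves, 2011; Blundell et al., 2015). Positive results have needed other ingredients. Chérief-Abdellatif (2020) uses spike-and-slab priors. Kong and Kim (2025) allow Gaussian weights, but study the original posterior and adapt through a prior on the width. Closest to our aim, Castillo and Egels (2025) and Agapiou et al. (2026) obtain adaptation in overparameterized networks from heavy-tailed priors, with main results for tempered likelihoods.

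For wide Gaussian mean-field networks the known results are largely negative. Trippe and Turner (2018) describe the pruning of units as a pathology. Coker et al. (2022) prove that, under the $M^{-1/2}$ scaling and for odd activations, the variational predictive distribution ignores the data as $M\to\infty$. Variational pruning was noticed by MacKay (2001), and has been analyzed exactly in linear factorizations (Nakajima and Sugiyama, 2011; Zhang and Randrianarisoa, 2026).

Ohn and Lin (2024, Section 6) raised the possibility that the variational approximation is itself a useful regularizer. Their examples use variational families that are deliberately restricted, as does a sequence-model example of Zhang and Gao (2020). Their network example still aggregates over a list of models, and they do not show that its original posterior fails. They also leave Gaussian priors for networks as a question.

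In this paper we show that the unrestricted Gaussian mean-field family makes the list of models unnecessary. Our contributions are as follows.

1. **An oracle inequality at any width.** For a general model with $M$ exchangeable units, the variational mean competes with every smaller network, up to logarithmic factors in $nM$. The design is arbitrary, and no testing condition or complexity prior is needed.

2. **Adaptive rates with standard Gaussian priors.** For shallow networks we obtain minimax rates, up to a logarithm, over Hölder, additive and multi-index classes. With ReLU units and $M\le n/\log^C n$, the variational posterior contracts and switches off the surplus units.

3. **Separation from the original posterior.** Under the same prior, the original posterior contracts polynomially more slowly. For $d\ge3$ and $M\ge n^{3/2}$ it is inconsistent, and so is its mean, while the variational mean keeps its rate.

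4. **Deep networks.** One fit of one deep network attains, up to a logarithmic factor, the compositional rates that Ohn and Lin obtain by aggregation.

Section 2 describes the method and decomposes its objective. Section 3 gives the general results, and Section 4 applies them to shallow networks. Section 5 treats the original posterior and Section 6 treats deep networks. Proofs are in the appendices.

### 1.1. Notation

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. A function $f$ is identified with its vector of values at the design points, and $\|f\|_n=|f|/\sqrt n$. We put $\tilde x=(x,1)$ and $u_+=\max(u,0)$, and $\Phi$ is the standard normal distribution function. Throughout, $n\ge3$, $N=nM$ and $\ell=\log N$. The function
$$J(u)=\tfrac12(u-1-\log u),\qquad u>0,$$
is nonnegative and satisfies $u\le4J(u)+2$. Constants $c,C$ may change from line to line. They depend on dimensions and on the constants in the assumptions, but not on $n$ or $M$.

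## 2. Variational Bayes in a single model

### 2.1. Statistical experiment and model

For design points $x_1,\dots,x_n\in[0,1]^d$ we observe
$$Y_i=f^\star(x_i)+\xi_i,\qquad \mathbb E e^{\langle u,\xi\rangle}\le e^{|u|^2/2}\quad\text{for all }u\in\mathbb R^n .$$
We always use the standard Gaussian likelihood. It is a quasi-likelihood when the errors are not Gaussian, for example with binary responses.

A *unit* is a function $\psi(w,x)$ with parameter $w\in\mathbb R^p$, where $p$ is fixed. The unit may depend on $n$ and $M$. Put $\phi(w)=(\psi(w,x_i))_{i\le n}$. A network of width $k$ is
$$f_\theta=\sum_{j=1}^k v_j\,\psi(w_j,\cdot),\qquad \theta=(v_j,w_j)_{j\le k}\in\Theta_k=\mathbb R^{k(p+1)},$$
with $f_\theta=0$ for $k=0$. Only the model $\Theta_M$ is fitted. The main example is the ReLU unit $\psi(w,x)=\langle w,\tilde x\rangle_+$.

### 2.2. Prior and variational posterior

The prior $\Pi$ makes all coordinates of $\theta$ independent standard Gaussians. Let $\pi=\mathsf N(0,I_p)$, and let $\mathcal G$ be the set of Gaussian laws on $\mathbb R^p$ with nonsingular diagonal covariance. The variational family is
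$$\mathcal Q=\Big\{\bigotimes_{j=1}^M \mathsf N(a_j,\varsigma_j^2)\otimes q_j:\ a_j\in\mathbb R,\ \varsigma_j>0,\ q_j\in\mathcal G\Big\}.$$
Up to a constant, the negative ELBO is
$$\mathcal E(Q)=\tfrac12\mathbb E_Q|Y-f_\theta|^2+\mathrm{KL}(Q,\Pi).\tag{2.1}$$
The variational posterior $\widehat Q$ is any minimizer of (2.1). We write $\bar f_Q=\mathbb E_Qf_\theta$.

**Assumption A (Polynomial growth).** There is a constant $A\ge1$ such that $|f^\star|\le N^A$, $|\phi(0)|\le N^A$ and
$$|\phi(w)-\phi(w')|\le N^A(1+|w|+|w'|)^A|w-w'|\quad\text{for all }w,w'.$$

Under this assumption the objectives below are continuous in the variational parameters. The KL term is coercive, so their minima are attained.

### 2.3. The implicit penalty

For $q\in\mathcal G$ define
$$m(q)=\mathbb E_q\phi,\qquad S(q)=\mathbb E_q|\phi|^2,\qquad V(q)=S(q)-|m(q)|^2,$$
$$H(q)=\mathrm{KL}(q,\pi)+\tfrac12\log(1+S(q)),\qquad \rho=\min_{q\in\mathcal G}H(q)\ge0 .$$
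The number $\rho$ is the least cost of a unit that contributes nothing to the mean. The *implicit penalty* is
$$\Psi(Q)=\sum_{j=1}^M\Big[H(q_j)-\rho+\tfrac12a_j^2\big(1+V(q_j)\big)+J\big(\varsigma_j^2(1+S(q_j))\big)\Big]\ge0 .$$

**Proposition 2.1 (Decomposition).** *For every $Q\in\mathcal Q$,*
$$\mathcal E(Q)=M\rho+\tfrac12|Y-\bar f_Q|^2+\Psi(Q).\tag{2.2}$$

*Proof.* By independence,
$$\mathbb E_Q|Y-f_\theta|^2=|Y-\bar f_Q|^2+\sum_j\{a_j^2V(q_j)+\varsigma_j^2S(q_j)\}.$$
The KL divergence of $v_j$ is $a_j^2/2+J(\varsigma_j^2)$. It remains to use $\frac12\varsigma^2S+J(\varsigma^2)=\frac12\log(1+S)+J(\varsigma^2(1+S))$. ∎

**Remark 1.** The general bounds of Zhang and Gao (2020) and Ohn and Lin (2024) involve the minimum of (2.1) at $Y=f^\star$, which is at least $M\rho$. For the ReLU unit $\rho$ is bounded away from zero, so those bounds cannot go below $\sqrt{M/n}$. But $M\rho$ does not depend on $Q$ and has no effect on the minimizer. The question is whether the remaining penalty $\Psi$, which charges nothing for an unused unit, prevents overfitting.

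## 3. Regularization by the mean-field approximation

### 3.1. Prelude: the gap of one unit

Define
$$Z=\int(1+|\phi|^2)^{-1/2}d\pi,\qquad \Delta=\rho+\log Z .$$
Thus $\Delta$ is the KL divergence between the variational and original posteriors when $M=1$ and $Y=0$. In particular $0\le\Delta\le\rho$. Apart from Assumption A, it is the only property of the unit that we need.

**Lemma 3.1 (Size of the gap).** *Suppose Assumption A holds.*

*(i) If $\phi$ vanishes on a fixed ball in $\mathbb R^p$, then $e^\Delta\le e^\rho\le C\ell^{p/2}$.*

*(ii) If $\mathbb E_\pi\psi(w,x_i)^2\le C$ and $\pi(|\psi(w,x_i)|\le u)\le Cu$ for all $i$ and $u>0$, then $e^\Delta\le C'\log n$.*

Part (i) covers the ReLU unit, its integer powers, and units that are themselves ReLU networks of fixed size ending in a ReLU. Part (ii) covers the tanh, leaky ReLU and cosine activations. Neither part restricts the design.

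### 3.2. Oracle inequality

The key result says that the implicit penalty dominates the noise, uniformly over the variational family.

**Theorem 3.2 (Implicit regularization).** *Under Assumption A there is $\varepsilon\in[c/\ell,1/6]$ such that, for every $t>0$, with probability at least $1-2e^{-t}$, all $Q\in\mathcal Q$ satisfy*
$$\langle\xi,\bar f_Q-f^\star\rangle\le(1-\varepsilon)\Big\{\tfrac12|\bar f_Q-f^\star|^2+\Psi(Q)\Big\}+C\big(e^\Delta\ell^{2p+2}+t\big).$$

We compare the fit with the best network of any width up to $M$. Put
$$R_M(f^\star)=\min_{0\le k\le M}\ \min_{\theta\in\Theta_k}\big\{n\|f_\theta-f^\star\|_n^2+|\theta|^2+k\ell\big\}.$$

**Theorem 3.3 (Oracle inequality at any width).** *Under Assumption A, for every $t>0$, the following holds with probability at least $1-3e^{-t}$. For every $\eta\ge0$ and every $Q\in\mathcal Q$ with $\mathcal E(Q)\le\mathcal E(\widehat Q)+\eta$,*
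$$n\|\bar f_Q-f^\star\|_n^2+\Psi(Q)\le C\ell\big\{R_M(f^\star)+e^\Delta\ell^{2p+2}+t+\eta\big\}.\tag{3.1}$$

**Remark 2 (Source of the regularization).** Without tempering, a direct change of measure to the prior gives the factor $1$ in place of $1-\varepsilon$ in Theorem 3.2, and hence no rate. The missing margin comes from symmetry. A factorized law with $k$ distinct units covers one of $k!$ relabelings, so it pays for an ordered list of units. The function it represents depends only on the unordered set.

This discrepancy is well known as a defect of the ELBO (Bishop, 2006, Section 10.2.4; Kurle et al., 2022). Our proof turns it into the required margin. The other tools are PAC-Bayes bounds (Catoni, 2004) and weighted families of projections, as in Birgé and Massart (2001).

## 4. Application: Shallow networks

### 4.1. Adaptive rates

Fix $\beta>0$, $s\le d$, $k_0\in\mathbb N$ and $F>0$. Let $\mathcal R(\beta,s)$ be the class of functions
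$$f(x)=\sum_{i=1}^{k_0}g_i(U_ix),\qquad U_i\in\mathbb R^{s\times d},\quad\|U_i\|_{\rm op}\le d^{-1/2},$$
where each $g_i$ has $\beta$-Hölder norm at most $F$ on $\mathbb R^s$. It includes Hölder balls ($s=d$), additive and projection pursuit models ($s=1$), and multi-index models. For regular designs no estimator beats the rate $n^{-\beta/(2\beta+s)}$ (Stone, 1982).

**Corollary 4.1 (Adaptive rates).** *Suppose that $n^{s/(2\beta+s)}=o(M)$ and $\log M\le n^{o(1)}$, and that one of the following holds.*

*(i) $\psi$ is the ReLU unit and $(3-s)/2\le\beta<(s+3)/2$.*

*(ii) $\psi(w,x)=\cos(n\langle w,\tilde x\rangle)$, and $\beta>0$ is arbitrary.*

*Then, with probability tending to one uniformly over designs and $f^\star\in\mathcal R(\beta,s)$,*
$$\|\bar f_{\widehat Q}-f^\star\|_n^2+\Psi(\widehat Q)/n\le Cn^{-2\beta/(2\beta+s)}\ell^2 .$$

The procedure uses neither $\beta$, $s$ nor the directions $U_i$. If $f^\star$ is a fixed finite ReLU network, Theorem 3.3 gives the rate $n^{-1/2}$ up to a power of $\ell$.

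**Remark 3 (Scaling).** Theorem 3.3 also covers the ReLU unit multiplied by $M^{-1/2}$. After balancing the two layers, the term $|\theta|^2$ needed to represent $\sum_jv_j\langle w_j,\tilde x\rangle_+$ becomes $2\sqrt M\sum_j|v_j||w_j|$. The guarantee then deteriorates with the width, which agrees with the underfitting found by Coker et al. (2022).

### 4.2. Contraction and pruning

To pass from the mean to the whole distribution, we need design points near the corners of the cube.

**Assumption B (Design).** Every cube of side $h\in[n^{-1/(3d)},1]$ placed in a corner of $[0,1]^d$ contains at least $cnh^d$ design points.

This holds for regular grids, and with probability tending to one for independent uniform points.

**Theorem 4.2 (Contraction and pruning).** *Let $\psi$ be the ReLU unit, and suppose Assumptions A and B hold. There is $C_1>0$ such that the following holds for large $n$ and $M\le n/\log^{C_1}n$. If $Q\in\mathcal Q$ and $T>0$ satisfy $|\bar f_Q-f^\star|^2+\Psi(Q)\le T$, then*
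$$Q\big(|f_\theta-f^\star|^2>uT\big)\le\frac Cu+\frac1{\log n}\quad\text{for all }u>0 .$$
*Moreover, with $Q$-probability at least $1-1/\log n$, all but at most $T$ units vanish identically on $[0,1]^d$.*

Take $M=\lfloor n/\log^{C_1}n\rfloor$. For every class in Corollary 4.1(i), $\widehat Q$ then contracts at the rate $n^{-\beta/(2\beta+s)}\log n$. A draw from it has $O(n^{s/(2\beta+s)}\log^2n)$ nonzero units with high probability. This sparsity arises although the prior and the variational posterior both have densities.

## 5. Comparison with the original posterior

The preceding results are not inherited from the original posterior $\Pi(\cdot\mid Y)$. Let $\bar f_{\Pi}$ denote its mean.

**Theorem 5.1 (Lower bound for the original posterior).** *Let $\psi$ be the ReLU unit. Let the $x_i$ be independent and uniform on $[0,1]^d$, and let $\xi\sim\mathsf N(0,I_n)$ be independent of them. Suppose that $M/\sqrt n\to\infty$, that $f^\star$ is bounded, and that $R_M(f^\star)\le CM$ for every design. Put*
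$$D_n=\min\{M/\sqrt n,\ n^{d/3},\ n\}.$$
*Then, for every sequence $\delta_n\to0$,*
$$\mathbb E\,\Pi\big(\|f_\theta-f^\star\|_n^2\le\delta_nD_n/n\ \big|\ Y\big)\to0 .$$
*Moreover, $\mathbb E\|\bar f_\Pi-f^\star\|_n^2\ge c(D_n/n)^2$ for large $n$.*

The bound holds at each such $f^\star$, including $f^\star=0$. The proof of Corollary 4.1 shows that $R_M(f^\star)\le Cn^{s/(2\beta+s)}\ell$ on $\mathcal R(\beta,s)$, so we obtain the following.

**Corollary 5.2 (Separation).** *Consider the experiment of Theorem 5.1, with $f^\star$ in a class covered by Corollary 4.1(i).*

*(i) Let $d\ge2$, $\beta>s/2$ and $M=\lfloor n/\log^{C_1}n\rfloor$. The variational posterior contracts at the rate $n^{-\beta/(2\beta+s)}\log n$. The original posterior gives vanishing mass to the polynomially larger ball of radius $n^{-1/4}\log^{-C_1}n$ around $f^\star$.*

*(ii) Let $d\ge3$ and $n^{3/2}\le M\le n^C$. The variational mean converges at the rate $n^{-\beta/(2\beta+s)}\log n$. The original posterior and its mean are inconsistent.*

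The proof explains the difference. Under the original posterior, each unit has odds of order at least $n^{-1/2}$ of opening a new direction in function space. These odds accumulate over the $M$ units.

## 6. Application: Deep networks

In a deep network, the cost of switching off a unit generally depends on the rest of the network, so it cannot be subtracted as in (2.2). We restore the cancellation by connecting every unit to the output.

### 6.1. Architecture, prior and variational family

There are $L$ layers of $M$ units, separated by linear bottlenecks of dimension $r$. Put $z^0(x)=x$, and for a unit $j$ in layer $l$ let
$$h_j(x)=\langle w_j,(z^{l-1}(x),1)\rangle_+,\qquad z^l=\kappa^{-1}\sum_{j\in\text{layer }l}u_jh_j,\qquad f_\theta=\tau\sum_{\text{all }j}v_jh_j,\tag{6.1}$$
where $u_j\in\mathbb R^r$. We take
$$L=\lceil\log^2n\rceil,\qquad r=\lceil\log n\rceil,\qquad \kappa=e^{\log^2n},\qquad\tau=e^{\log^6n}.$$
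All coordinates of all $(w_j,u_j,v_j)$ have independent standard Gaussian priors, so $\kappa^{-1}$ and $\tau$ are fixed prior scales. As before, $\widehat Q$ minimizes (2.1) over all Gaussians with diagonal covariance.

### 6.2. Composition structured regression functions

Following Schmidt-Hieber (2020), let $\mathcal F^{\rm comp}$ consist of the functions $f_K\circ\cdots\circ f_1$. Here $f_i$ is defined on $[0,1]^{d_i}$ with $d_1=d$, it maps into $[0,1]^{d_{i+1}}$ for $i<K$, and $f_K$ is real valued. Each coordinate of $f_i$ depends on at most $s_i$ variables and has $\beta_i$-Hölder norm at most $F$. Put
$$\beta_i^*=\beta_i\prod_{i'>i}\min(\beta_{i'},1),\qquad\epsilon_n=\max_{i\le K}n^{-\beta_i^*/(2\beta_i^*+s_i)} .$$
This is the rate in Ohn and Lin (2024, Appendix D.2). It is minimax under the dimension condition of Schmidt-Hieber (2020, Theorem 3).

**Theorem 6.1 (Adaptation of one deep network).** *Let $n\le M\le n^A$ for a constant $A$. For every class $\mathcal F^{\rm comp}$, uniformly over designs,*
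$$\sup_{f^\star\in\mathcal F^{\rm comp}}\mathbb E\,\widehat Q\big(\|f_\theta-f^\star\|_n>\epsilon_n\log^4n\big)\to0 .$$
*The expected $\widehat Q$-probability that more than $Cn\epsilon_n^2\log n$ units are nonzero on the design also tends to zero.*

**Remark 4 (Scope).** In Theorem 6.1 the margin against the noise comes from the vague prior on the output weights. We claim no separation from the original posterior there, and plain fully connected deep networks are not covered. Throughout the paper the input dimension is fixed, the loss is the empirical norm, and a bound on the noise level is known. As in Ohn and Lin (2024), the results concern global optimizers of the ELBO, with the tolerance $\eta$ in Theorem 3.3. We do not prove that gradient methods find them.

## Appendix A. Proofs for Section 3

### A.1. Preliminaries

We use the change-of-measure inequality
$$\mathbb E_QG\le\mathrm{KL}(Q,Q')+\log\mathbb E_{Q'}e^G.\tag{A.1}$$

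For an orthogonal projection $P$ of rank at most $k$ and $0<\varepsilon<1$,
$$\mathbb E\exp\{(1-\varepsilon)|P\xi|^2/2\}\le\varepsilon^{-k/2}.\tag{A.2}$$
To see this, write the exponential as $\mathbb E_\zeta\exp\{\sqrt{1-\varepsilon}\langle P\zeta,\xi\rangle\}$ with $\zeta$ standard Gaussian, and integrate over $\xi$ first. In particular, $|\xi|^2\le2n+4t$ with probability at least $1-e^{-t}$.

If $q\in\mathcal G$ has means $\mu_i$ and standard deviations $\sigma_i$, then $\mathrm{KL}(q,\pi)=\sum_i\{\mu_i^2/2+J(\sigma_i^2)\}$. Hence
$$\mathrm{KL}(q,\pi)\le K\quad\Longrightarrow\quad\mu_i^2\le2K,\qquad e^{-2K-1}\le\sigma_i^2\le4K+2 .\tag{A.3}$$

Finally, Assumption A gives a *coupling bound*. For every $C$ there is $\delta=N^{-C'}$ with the following property. Consider two diagonal Gaussians, possibly degenerate, with the same mean, with means and standard deviations bounded by $N^C$, and with standard deviations differing by at most $\delta$. If both are generated from one standard Gaussian vector, then
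$$\mathbb E|\phi(W)-\phi(W')|^2\le N^{-2C}.\tag{A.4}$$

### A.2. Proof of Lemma 3.1

(i) Let $q=\mathsf N(w_0,(c/\ell)I_p)$, where $w_0$ is the center of the ball. The $q$-probability of leaving the ball is smaller than any prescribed power of $1/N$ if $c$ is small. Cauchy–Schwarz and Assumption A then give $S(q)\le1$. Therefore $\rho\le H(q)\le\frac p2\log\ell+C$.

(ii) We have $\rho\le H(\pi)\le\frac12\log(1+Cn)$. By convexity of $y\mapsto(1+y)^{-1/2}$,
$$Z\le\frac1n\sum_i\mathbb E_\pi\big(1+n\psi(w,x_i)^2\big)^{-1/2}\le\int_0^1\min\Big(1,\frac C{u\sqrt n}\Big)du\le\frac{C\log n}{\sqrt n}.\qquad∎$$

### A.3. Proof of Theorem 3.2

We work on the event $|\xi|^2\le2n+4t$. If $\Psi(Q)>4n$, the claim follows from $\langle\xi,g\rangle\le(1-\varepsilon)|g|^2/2+|\xi|^2$. So assume $\Psi(Q)\le4n$.

**Step 1: reduction to finitely many cells.** We have $\sum_j|a_j|\le\sqrt{8nM}\le3\sqrt N$. Also $\rho\le H(\pi)\le C\ell$, so $\mathrm{KL}(q_j,\pi)\le CN$. By (A.3), all means and standard deviations of the $q_j$ are at most $N^C$ for some $C\ge2$.

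Take $\delta$ from (A.4), and obtain $q_j'$ from $q_j$ by raising every standard deviation below $\delta$ to $\delta$. This does not increase the KL divergence. Since $y\mapsto\frac12\log(1+y^2)$ is 1-Lipschitz,
$$|m(q_j')-m(q_j)|\le N^{-2},\qquad H(q_j')\le H(q_j)+N^{-2}.\tag{A.5}$$

Partition the set $\{q\in\mathcal G:|\mu_i|\le N^C,\ \delta\le\sigma_i\le N^C\}$ into *cells* according to the integers $l_i,z_i$ determined by
$$2^{l_i}\le\sigma_i<2^{l_i+1},\qquad z_i\le2^{-l_i}\mu_i<z_i+1 .$$
There are at most $C\ell^p$ scale vectors $(l_i)$, and at most $e^{C_0\ell}$ cells for some $C_0\ge1$.

For a cell $\gamma$, use the coordinates $y_i=2^{-l_i}w_i-z_i$, and let $\pi_\gamma$ be the law under which $y$ is standard Gaussian. Under any $q\in\gamma$, each $y_i$ has mean in $[0,1)$ and standard deviation in $[1,2)$. Thus
$$\mathrm{KL}(q,\pi_\gamma)\le2p,\qquad\mathbb E_q|y|^2\le5p .\tag{A.6}$$
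Define
$$h_\gamma=\min\Big\{C_0\ell,\ \inf_{q\in\gamma}H(q)-\rho\Big\},\qquad\varepsilon=\frac1{6C_0\ell}.$$

**Step 2: a summability bound.** We claim that
$$\sum_\gamma e^{-h_\gamma}\le\Omega:=Ce^\Delta\ell^p .\tag{A.7}$$
Let $d\nu=Z^{-1}(1+|\phi|^2)^{-1/2}d\pi$. Jensen's inequality gives $\mathrm{KL}(q,\nu)\le H(q)-\rho+\Delta$. For $q\in\gamma$, apply (A.1) with $G=-|y|^2$ and use (A.6). This gives
$$e^{-(H(q)-\rho)}\le e^{\Delta+5p}\int e^{-|y|^2}d\nu .$$
For a fixed scale vector and fixed $w$, the sum of $e^{-|y|^2}$ over $(z_i)\in\mathbb Z^p$ is at most $3^p$. Summing over scale vectors proves (A.7), since the cells with $h_\gamma=C_0\ell$ contribute at most one in total.

**Step 3: the means in one cell lie near a small subspace.** There is an integer $D\le C\ell^p$ such that each cell has a subspace $E_\gamma\subset\mathbb R^n$ with
$$\dim E_\gamma\le D,\qquad\operatorname{dist}(m(q),E_\gamma)\le N^{-2}\quad\text{for all }q\in\gamma.\tag{A.8}$$

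Indeed, $|\phi(w(y))|\le N^C(1+|y|)^C$. For a large constant $C_2$, the region outside the box $|y|_\infty\le\sqrt{C_2\ell}$ contributes at most $N^{-2}/2$ to $m(q)$. On the box, the density of $y$ is $be^{-u(y)}$, where $b\le1$ and $u$ is a quadratic polynomial with $0\le u\le C\ell$.

The Taylor polynomial of $e^{-u}$ of degree $k=\lceil C_3\ell\rceil$ has error at most $u^{k+1}/(k+1)!\le e^{-k}$ when $C_3$ is large. Enlarging $C_3$ if necessary, this replacement changes the integral by at most $N^{-2}/2$. So we may take $E_\gamma$ to be the span of the vectors $\int_{\rm box}y^\alpha\phi(w(y))\,dy$, over monomials of degree at most $2k$.

**Step 4: one event for all configurations.** Put $\vartheta=2p+\frac12\log(1/\varepsilon)$ and $B=\vartheta+1$. A *configuration* $\mathbf k$ assigns to each cell a label $k_\gamma\in\{0,1,\dots,D,\infty\}$.

Given $\mathbf k$, draw $k_\gamma$ independent points from $\pi_\gamma$ for each cell with a finite label, independently across cells. Let $P$ be the projection onto the span of three things: $f^\star$, the vectors $\phi(W)$ at the drawn points, and the spaces $E_\gamma$ with $k_\gamma=\infty$. Its rank is at most $1+\sum_\gamma\min(k_\gamma,D)$. Define
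$$\Xi=\sum_{\mathbf k}\ \prod_{\gamma:k_\gamma\ne0}\Big(e^{B-h_\gamma}\varepsilon^{\min(k_\gamma,D)/2}\Big)\ \mathbb E_W\exp\{(1-\varepsilon)|P\xi|^2/2\}.$$

Configurations are unordered, so after applying (A.2) the sum factorizes over cells:
$$\mathbb E\,\Xi\le\varepsilon^{-1/2}\prod_\gamma\big(1+(D+1)e^{B-h_\gamma}\big)\le\varepsilon^{-1/2}\exp\{(D+1)e^B\Omega\}.$$
Write $R=e^\Delta\ell^{2p+2}$. Since $e^B\le C\sqrt\ell$, we have $\log\Xi\le CR+t$ with probability at least $1-e^{-t}$. We also work on this event, which does not depend on $Q$.

**Step 5: the penalty pays for the projection.** Let $n_\gamma$ be the number of $j$ with $q_j'\in\gamma$. Call a cell *crowded* if $n_\gamma>D$. Choose the configuration with $k_\gamma=\infty$ for crowded cells and $k_\gamma=n_\gamma$ otherwise.

Keep only this term of $\Xi$. Use (A.1) and (A.6) to replace the drawn points by independent $W_j'\sim q_j'$, for the units in uncrowded cells. With $\mathbb E_W$ now denoting this expectation,
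$$\frac{1-\varepsilon}2\mathbb E_W|P\xi|^2\le CR+t+\sum_{\gamma:n_\gamma\ge1}\big\{h_\gamma-B+\vartheta\min(n_\gamma,D)\big\}.\tag{A.9}$$

Suppose $h_\gamma\ge2\vartheta$. Since $3\varepsilon\le1/2$ and $3\varepsilon h_\gamma\le1$,
$$(1-3\varepsilon)n_\gamma h_\gamma\ge h_\gamma-1+(n_\gamma-1)\vartheta=h_\gamma-B+\vartheta n_\gamma .$$
By (A.7), at most $e^{2\vartheta}\Omega$ cells have $h_\gamma<2\vartheta$. Each contributes at most $\vartheta(D+1)$ to (A.9), so together they contribute at most $CR$.

By (A.5), $\sum_\gamma n_\gamma h_\gamma\le\sum_j(H(q_j)-\rho)+1$. Divide (A.9) by $(1-\varepsilon)^2$ and use $1-3\varepsilon\le(1-\varepsilon)^3$. We obtain
$$\frac{\mathbb E_W|P\xi|^2}{2(1-\varepsilon)}\le(1-\varepsilon)\sum_j(H(q_j)-\rho)+C(R+t).\tag{A.10}$$

**Step 6: conclusion.** Couple $W_j\sim q_j$ with $W_j'$ as in (A.4), independently over $j$. Put
$$g=\sum_{j\text{ uncrowded}}a_j\phi(W_j)+\sum_{j\text{ crowded}}a_jm(q_j)-f^\star .$$
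Then
$$\mathbb E_Wg=\bar f_Q-f^\star,\qquad\mathbb E_W|g|^2\le|\bar f_Q-f^\star|^2+\sum_ja_j^2V(q_j).$$
By (A.4), (A.5) and (A.8), $\mathbb E_W|(I-P)g|\le2N^{-2}\sum_j|a_j|\le6N^{-3/2}$. Now take $\mathbb E_W$ in
$$\langle\xi,g\rangle\le\frac{1-\varepsilon}2|g|^2+\frac{|P\xi|^2}{2(1-\varepsilon)}+|\xi|\,|(I-P)g| .$$
The last term contributes at most $C(1+t)$. The theorem follows from (A.10) and the definition of $\Psi$. ∎

### A.4. Proof of Theorem 3.3

Let $\theta=(v_j,w_j)_{j\le k}$ attain $R_M(f^\star)$. Comparison with $k=0$ gives $|\theta|\le N^A$. Take $\delta$ from (A.4) with $C=A+2$, and define $Q^\circ$ as follows.

- For $j\le k$, let $a_j=v_j$ and $q_j=\mathsf N(w_j,\delta^2I_p)$.
- For $j>k$, let $a_j=0$ and let $q_j$ minimize $H$.
- For all $j$, let $\varsigma_j^2=1/(1+S(q_j))$.

The units with $j>k$ contribute zero to $\Psi$. The others satisfy $V(q_j)\le1$ and $H(q_j)\le|w_j|^2/2+C\ell$. Hence
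$$|\bar f_{Q^\circ}-f_\theta|\le1,\qquad\Psi(Q^\circ)\le|\theta|^2+Ck\ell .$$

For a fixed vector $g$, we have $-\langle\xi,g\rangle\le|g|^2/2+t$ with probability at least $1-e^{-t}$. Apply this with $g=\bar f_{Q^\circ}-f^\star$. By (2.2),
$$\mathcal E(Q^\circ)-M\rho-\tfrac12|\xi|^2\le C(R_M(f^\star)+1)+t .$$
On the event of Theorem 3.2, (2.2) also gives, for every $Q$,
$$\mathcal E(Q)-M\rho-\tfrac12|\xi|^2\ge\varepsilon\big\{\tfrac12|\bar f_Q-f^\star|^2+\Psi(Q)\big\}-C(e^\Delta\ell^{2p+2}+t).$$
Combine these bounds with $\mathcal E(Q)\le\mathcal E(Q^\circ)+\eta$. ∎

## Appendix B. Proofs for Section 4

### B.1. Proof of Corollary 4.1

Both units satisfy Assumption A. The ReLU unit satisfies Lemma 3.1(i). The cosine unit satisfies Lemma 3.1(ii), because $n\langle w,\tilde x\rangle$ modulo $2\pi$ has a uniformly bounded density.

Let $k=\lceil n^{s/(2\beta+s)}\rceil$, so that $nk^{-2\beta/s}\le k$. It suffices to prove $R_M(f^\star)\le Ck\ell$ and to apply (3.1) with $t=k$.

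(i) We use Yang and Zhou (2023, Corollary 2.4(3)). For $\beta<(s+3)/2$, every function in a $\beta$-Hölder ball is uniformly within $Ck^{-\beta/s}$, on the unit ball of $\mathbb R^s$, of a function
$$\sum_{j\le k}c_j(\langle\omega_j,y\rangle+b_j)_+,\qquad|(\omega_j,b_j)|=1,\qquad\sum_j|c_j|\le Ck^{(s+3-2\beta)/(2s)} .$$
The last bound is at most $Ck$ because $\beta\ge(3-s)/2$. For each $g_i$ take $v_j=\operatorname{sign}(c_j)|c_j|^{1/2}$ and $w_j=|c_j|^{1/2}(U_i^\top\omega_j,b_j)$. The resulting network has $k_0k$ units and $|\theta|^2\le Ck$.

(ii) Multiply $g_i$ by a smooth cutoff that equals one on the unit ball, and extend it $2\pi$-periodically. By Jackson's theorem it is uniformly within $Ck^{-\beta/s}$ of a trigonometric polynomial $\sum_jc_j\cos(\langle\omega_j,y\rangle+b_j)$ with $O(k)$ terms and $|\omega_j|\le Ck^{1/s}$. Parseval's identity gives $\sum_jc_j^2\le C$. Taking $v_j=c_j$ and $w_j=(U_i^\top\omega_j,b_j)/n$ gives $|\theta|^2\le Ck$. ∎

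### B.2. Proof of Theorem 4.2

We have $0\le(\log\Phi)'(t)\le1+|t|$. Hence, for a standard normal $\zeta$ and $y=1/(1+|t|)$,
$$\mathbb E(t+\zeta)_+^2\ge y^2\Phi(t-y)\ge\frac{c\,\Phi(t)}{1+t^2}.\tag{B.1}$$

Call unit $j$ *idle* if $H(q_j)\le\rho+1$. At most $\Psi(Q)\le T$ units are not idle.

Consider an idle unit. By Lemma 3.1(i) and (A.3), the quantities $|\mu_i|$, $\sigma_i$, $1/\sigma_i$ and $S(q_j)$ are at most $\ell^C$. Let $t(x)$ be the mean of $\langle w_j,\tilde x\rangle$ divided by its standard deviation. That standard deviation is at least the one of the bias. So $|t(x)|\le\ell^C$, and $\log\Phi(t(x))$ is $\ell^C$-Lipschitz on the cube.

Fix a vertex $x_0$. On a corner cube of side $\ell^{-C}$ we have $\Phi(t(x))\ge\Phi(t(x_0))/e$. By (B.1) and Assumption B,
$$\ell^C\ge S(q_j)\ge n\ell^{-C}\Phi(t(x_0)).$$
An affine function that is positive somewhere on the cube is positive at a vertex. So the unit is nonzero on the cube with probability $p_j\le\ell^C/n$. By Cauchy–Schwarz, $|m(q_j)|^2\le p_jS(q_j)\le\ell^C/n$. For $C_1$ large, therefore,
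$$\sum_{j\text{ idle}}p_j\le\frac1{\log n},\qquad\sum_{j\text{ idle}}|m(q_j)|^2\le1 .$$

The first bound proves the pruning claim. It also shows that, with probability at least $1-1/\log n$, $f_\theta$ equals the sum $g$ over the units that are not idle. The second bound gives $|\mathbb E_Qg-\bar f_Q|^2\le\sum_ja_j^2\le2T$. Using $u\le4J(u)+2$,
$$\mathbb E_Q|g-\mathbb E_Qg|^2=\sum_{j\text{ not idle}}\{a_j^2V(q_j)+\varsigma_j^2S(q_j)\}\le CT .$$
Thus $\mathbb E_Q|g-f^\star|^2\le CT$, and Markov's inequality finishes the proof. ∎

## Appendix C. Proofs for Section 5

### C.1. A random unit often opens a new direction

For a positive semidefinite $n\times n$ matrix $K$, put
$$P_K=K(I+K)^{-1},\qquad\lambda_K(w)=\phi(w)^\top(I+K)^{-1}\phi(w).$$

**Lemma C.1.** *Let $k_n=o(\min(n,n^{d/3}))$. With probability tending to one over the uniform design, every $K$ with $\operatorname{tr}P_K\le k_n$ satisfies $\pi(1<\lambda_K(w)\le Cn)\ge c$.*

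*Proof.* Let $m=d+2$ and $h=C_4n^{-1/3}$. Define
$$B(u)=\sum_{e=0}^m(-1)^e\binom me(u+e)_+ .$$
This function is supported on $[-m,0]$, and its Fourier transform satisfies $|\widehat B(\zeta)|=|e^{i\zeta}-1|^m/\zeta^2$.

Let $\omega$ be uniform on the unit sphere, and let $b$ be uniform on $[-b_0,b_0]$ with $b_0=\sqrt d+1$. Put
$$\chi(x)=hB\Big(\frac{\langle\omega,x\rangle+b}h\Big),\qquad\text{so that}\qquad\chi=\sum_e(-1)^e\binom me\phi(\omega,b+eh).$$
Let $\Gamma=\mathbb E_{\omega,b}\chi\chi^\top$. Integrating over $b$ gives $\Gamma_{ii'}=h^3G((x_i-x_{i'})/h)$, where
$$G(y)=\frac1{2b_0}\mathbb E_\omega\int B(u)B(u+\langle\omega,y\rangle)\,du=c\int_{\mathbb R^d}|\widehat B(|\zeta|)|^2|\zeta|^{1-d}e^{i\langle\zeta,y\rangle}d\zeta .$$
The modulus of the last integrand is at most $C\min(|\zeta|^{d+1},|\zeta|^{-d-3})$. So $G$ is bounded and, by Plancherel's theorem, square integrable. Consequently
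$$\operatorname{tr}\Gamma=c_1nh^3,\qquad\mathbb E\|\Gamma\|_{\rm F}^2\le Ch^6(n+n^2h^d),\tag{C.1}$$
with $c_1=G(0)>0$.

Slabs form a VC class, so their empirical and true masses differ uniformly by $O_P(n^{-1/2})=o_P(h)$. With probability tending to one, therefore, $|\chi|^2\le C_5nh^3$ for all $(\omega,b)$. Here $C_5$ does not depend on $C_4$.

Call $(\omega,b)$ *bad* if $\lambda_K(\omega,b+eh)>1$ for some $0\le e\le m$. Otherwise the triangle inequality gives $\chi^\top(I-P_K)\chi\le4^m$. Thus
$$\operatorname{tr}(P_K\Gamma)\ge c_1nh^3-4^m-C_5nh^3\Pr(\text{bad}).$$
On the other hand, $\operatorname{tr}(P_K\Gamma)\le\sqrt{k_n}\,\|\Gamma\|_{\rm F}$, which is $o_P(nh^3)$ by (C.1), uniformly in $K$. Choose $C_4$ so that $4^m\le c_1nh^3/4$. Then $\Pr(\text{bad})\ge c_1/(2C_5)$ for all such $K$, with probability tending to one.

It follows that $\{\lambda_K>1\}$ has measure at least $c$ in the product of the sphere with $[-b_0,b_0+1]$. Since $\lambda_K(uw)=u^2\lambda_K(w)$ for $u>0$, dilating this set by factors in $[1,2]$ preserves $\lambda_K>1$. The dilations form a bounded set of Lebesgue measure at least $c$. It has prior mass at least $c'$, and $\lambda_K\le|\phi|^2\le Cn$ on it. ∎

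### C.2. Proof of Theorem 5.1

Let $K=\sum_j\phi(w_j)\phi(w_j)^\top$ and $D=\operatorname{tr}P_K$. Take any $k_n\to\infty$ with $k_n=o(D_n)$. We first prove
$$\mathbb E\,\Pi(D\le k_n\mid Y)\to0 .\tag{C.2}$$

**Step 1: a typical output weight is bounded.** Use the law of Section A.4 for the first $k$ units. Give each other unit its prior, conditioned on $w_j$ lying in a fixed ball on which $\phi=0$. The resulting law $Q$ satisfies
$$\mathrm{KL}(Q,\Pi)+\mathbb E_Q|f_\theta-f^\star|^2\le CM .$$
By (A.1) and Chebyshev's inequality, the prior integral of the likelihood ratio to $f^\star$ is at least $e^{-CM}$ with probability tending to one.

The expected integral of that ratio over $\{|v|^2>C_6M\}$ is the prior mass of the set, which is at most $2^{M/2}e^{-C_6M/4}$. So for large $C_6$ its expected posterior mass tends to zero. By exchangeability of the units, for each $T>0$,
$$\mathbb E\,\Pi(|v_1|>T\mid Y)\le C_6/T^2+o(1).\tag{C.3}$$

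**Step 2: the conditional law of one unit.** Let $K_{-j}$ be $K$ without its $j$th term. Put $\lambda=\lambda_{K_{-1}}$ and $y(w)=\phi(w)^\top(I+K_{-1})^{-1}Y$.

Integrate out the output weights. Given $Y$ and $w_2,\dots,w_M$, the density of $w_1$ with respect to $\pi$ is proportional to
$$(1+\lambda)^{-1/2}\exp\Big\{\frac{y^2}{2(1+\lambda)}\Big\}.\tag{C.4}$$
Given also $w_1$, the weight $v_1$ is Gaussian with mean $y/(1+\lambda)$. Therefore
$$\Pi(\lambda(w_1)\le1,\ |y(w_1)|>2T\mid Y)\le2\,\Pi(|v_1|>T\mid Y).$$

Work on the event of Lemma C.1, and suppose $\operatorname{tr}P_{K_{-1}}\le k_n$. The integral of (C.4) over $\{\lambda>1\}$ is then at least $c/\sqrt n$. Its integral over $\{\lambda\le1,\ |y|\le2T\}$ is at most $e^{2T^2}$.

The Sherman–Morrison formula gives
$$\operatorname{tr}P_{K_{-1}}\le D\le\operatorname{tr}P_{K_{-1}}+1,\qquad D=\sum_j\frac{\lambda_{K_{-j}}(w_j)}{1+\lambda_{K_{-j}}(w_j)} .$$
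The first relation and the preceding bounds yield
$$\Pi(D\le k_n\mid Y)\le\big(1+C\sqrt n\,e^{2T^2}\big)\,\Pi(\lambda(w_1)>1,\ D\le k_n+1\mid Y)+2\,\Pi(|v_1|>T\mid Y).$$
By the second relation, at most $2D$ units have $\lambda_{K_{-j}}(w_j)>1$. Exchangeability then bounds the first probability on the right by $2(k_n+1)/M=o(n^{-1/2})$. Using (C.3), let $n\to\infty$ and then $T\to\infty$. This proves (C.2).

**Step 3: conclusion.** Given $Y$ and all $w_j$, the vector $f_\theta$ is Gaussian with covariance $P_K$, whose eigenvalues lie in $[0,1]$. By Anderson's inequality and Chebyshev's inequality, the conditional probability of $|f_\theta-f^\star|^2\le D/2$ is at most $8/D$. Together with (C.2) for $k_n=\max(2\delta_nD_n,\sqrt{D_n})$, this proves the first claim.

Since (C.2) holds for all admissible $k_n$ and along every subsequence, Markov's inequality gives $\mathbb E\,\mathbb E_\Pi[D\mid Y]\ge cD_n$ for large $n$. The Jacobian of $Y\mapsto\bar f_\Pi$ is the posterior covariance of $f_\theta$. We may assume that the risk is finite. Then Stein's identity and the law of total variance give
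$$\mathbb E\langle\xi,\bar f_\Pi-f^\star\rangle=\mathbb E\operatorname{tr}\operatorname{Cov}_\Pi(f_\theta\mid Y)\ge cD_n .$$
Cauchy–Schwarz and $\mathbb E|\xi|^2=n$ prove the second claim. ∎

## Appendix D. Proofs for Section 6

Throughout, $k=\lceil n\epsilon_n^2\rceil$ and $n$ is large.

### D.1. Two auxiliary results

The first lemma adapts the standard local Taylor construction (Yarotsky, 2017; Lu et al., 2021) to the architecture (6.1).

**Lemma D.1 (Approximation).** *For every $f^\star\in\mathcal F^{\rm comp}$ there is a subnetwork $f^\circ$ of (6.1) with at most $Ck$ units and $\|f^\circ-f^\star\|_\infty\le C\epsilon_n$. Its parameters are bounded by one, its output weights by $\tau^{-1/2}$, and its bottleneck signals satisfy $|z^{\circ l}(x)|\le\kappa^{-1/2}$ for $l\ge1$.*

*Proof.* First take $\kappa=\tau=1$. Consider one $\beta$-Hölder component $g$ on $[0,1]^s$, and put $T=\lceil k^{1/s}\rceil$.

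For $m=0,\dots,T$, take the trapezoid that equals one on $|Ty-m|\le1/3$ and vanishes on $|Ty-m|\ge2/3$. These trapezoids sum to one on $[0,1]$. For $e\in\{0,1\}$, let $\lambda_e$ be the sum of those with $m\equiv e\pmod 2$. Their supports are disjoint, so there is a continuous piecewise linear function $\iota_e$, with $O(T)$ knots, that equals $m$ on the support of each such trapezoid.

Give the grid point $(m_1,\dots,m_s)/T$ the index $\sum_i(T+1)^{i-1}m_i$. Let $c_\alpha$ be a bounded piecewise linear function that sends each index to the coefficient of $y^\alpha$ in the Taylor polynomial of $g$ at that grid point. Then
$$\sum_{e\in\{0,1\}^s}\ \prod_i\lambda_{e_i}(y_i)\sum_{\alpha:\ \sum_i\alpha_i<\beta}c_\alpha\Big(\sum_i(T+1)^{i-1}\iota_{e_i}(y_i)\Big)y^\alpha$$
is a convex combination of nearby Taylor polynomials. It is therefore within $Ck^{-\beta/s}$ of $g$.

This expression is a fixed polynomial in a bounded number of bounded quantities. Those quantities are computed exactly by two layers with $O(k)$ units, bounded bottleneck dimension and weights at most $n^C$. A fixed polynomial on a bounded box is approximated within any prescribed power of $1/n$ by a ReLU network of bounded width, bounded weights and depth $O(\log n)$ (Yarotsky, 2017; Schmidt-Hieber, 2020, Lemmas A.2–A.3).

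Clip the intermediate components to $[0,1]$, run the components of each stage in parallel, and compose the stages. By Hölder continuity the total error is at most $C\sum_ik^{-\beta_i^*/s_i}\le C\epsilon_n$. The network has $O(k)=o(M)$ units, depth $O(\log n)$ and bounded bottleneck dimension, so it fits in (6.1).

To restore $\kappa$ and $\tau$, use positive homogeneity. Multiply the activations of layer $l$ by $\kappa^{2-3l}$ and its bottleneck signal by $\kappa^{-3l}$. All hidden parameters are then at most $n^C/\kappa$. The output weights are at most $n^C\kappa^{3L}/\tau\le\tau^{-1/2}$. Induction in (6.1) gives $|z^{\circ l}|\le n^C/\kappa\le\kappa^{-1/2}$. ∎

**Lemma D.2 (Noise).** *With probability tending to one, $|\xi|\le2\sqrt n$ and every subnetwork $f$ of (6.1) with $m$ units and arbitrary weights satisfies*
$$\langle\xi,f-f^\star\rangle\le\tfrac14|f-f^\star|^2+C(m+1)\log^5n .$$

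*Proof.* The first claim follows from (A.2). Given it, we need only consider $|f-f^\star|\le8\sqrt n$. There are at most $L^m$ ways to distribute $m$ units among the layers.

We use two known bounds. A piecewise linear feedforward network with $W$ parameters and depth $L'$, with connections between nonadjacent layers allowed, has pseudodimension $O(WL'\log W)$ (Bartlett et al., 2019). A class of pseudodimension $D$ with values in $[-n,n]$ has an $n^{-1}$-net in the supremum norm on $n$ points of logarithmic size $O(D\log n)$ (Anthony and Bartlett, 1999, Theorem 12.2).

Here $W\le Cmr$ and $L'\le2L+1$. So the subnetworks with $m$ units have such a net of logarithmic size at most $Cm\log^5n$. For each fixed $g$,
$$\Pr\big(\langle\xi,g\rangle-|g|^2/4>t\big)\le e^{-t/2}.$$
Take a union bound over the nets and over $m$. Passing from a function to its net point changes the expression by $O(1)$. ∎

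### D.2. Proof of Theorem 6.1

**Step 1: decomposition.** Under $Q$, let $v_j\sim\mathsf N(a_j,\varsigma_j^2)$, and let $K_j$ be the KL divergence of $(w_j,u_j)$ from its prior. Put
$$S_j=\tau^2\mathbb E_Q|h_j|^2,\qquad H_j=K_j+\tfrac12\log(1+S_j),\qquad f_a=\tau\sum_ja_jh_j .$$
For a unit in the first layer, let $\rho_j$ be the minimum of $H_j$. For all later units let
$$\rho_j=\min_{q}\Big\{\mathrm{KL}(q,\mathsf N(0,1))+\tfrac12\log\big(1+n\tau^2\mathbb E_{b\sim q}b_+^2\big)\Big\},$$
where $q$ ranges over Gaussians on $\mathbb R$. The proof of Lemma 3.1(i), with $\log\tau$ in place of $\ell$, gives $\rho_j\le C\log\log n$ in both cases.

We claim that $H_j\ge\rho_j$ for later units too, whatever the rest of the network does. Condition on the input $\tilde z=(z^{l-1}(x_i),1)$, which is independent of $w_j$. The variable $\langle w_j,\tilde z\rangle/|\tilde z|$ is Gaussian. By data processing, its KL divergence from $\mathsf N(0,1)$ is at most $K_j$. Since $|\tilde z|\ge1$,
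$$1+n\tau^2\mathbb E_Q[h_j(x_i)^2\mid\tilde z]\ge e^{2(\rho_j-K_j)}.$$
Averaging over $\tilde z$ and $i$ proves the claim.

The output weights are independent of one another and of all activations. The calculation in Proposition 2.1 therefore gives
$$\mathcal E(Q)=\sum_j\rho_j+\tfrac12\mathbb E_Q|Y-f_a|^2+\Psi'(Q),\tag{D.1}$$
$$\Psi'(Q)=\sum_j\big[H_j-\rho_j+\tfrac12a_j^2+J(\varsigma_j^2(1+S_j))\big]\ge0 .$$

**Step 2: a competitor.** Take $f^\circ$ from Lemma D.1, and call the units outside it *surplus*. Define $Q^\circ$ as follows.

- For a unit of $f^\circ$, center the hidden parameters at their values, with standard deviation $\tau^{-2}$, and let $a_j$ be its output weight.
- For a surplus unit, let $a_j=0$. In the first layer give $w_j$ the law attaining $\rho_j$. In later layers give the bias the law attaining $\rho_j$. All its other hidden parameters keep their prior.
- For all units, let $\varsigma_j^2=1/(1+S_j)$.

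Let $\|\cdot\|$ be the $L^2(Q^\circ)$ norm of the Euclidean norm over the design. For a surplus unit, let $S_j^*$ be the value of $S$ at the minimizer defining $\rho_j$, so that $S_j^*\le e^{2\rho_j}\le\log^Cn$. Let $\tilde h_j$ be its activation when it is fed the reference signal $z^{\circ(l-1)}$. We claim
$$\tau\|\tilde h_j\|\le(1+\kappa^{-1/2})\sqrt{S_j^*}.\tag{D.2}$$

In the first layer $\tau\|\tilde h_j\|=\sqrt{S_j^*}$. In a later layer, the bias has law $\mathsf N(\mu,\sigma^2)$ with $|\mu|,\sigma^{-1}\le\log^Cn$ by (A.3). The reference signal raises the variance of the preactivation by at most $\kappa^{-1}$. The derivative of $\mathbb E(\mu+\sigma\zeta)_+^2$ in $\sigma^2$ is $\Phi(\mu/\sigma)$. By (B.1), the logarithmic derivative is at most $\log^Cn$ over this range, which proves (D.2).

Let $h_j^\circ$ be the reference activation, equal to zero for surplus units. Put $e_l=\|z^l-z^{\circ l}\|$, so that $e_0=0$. The ReLU is 1-Lipschitz, $w_j$ is independent of its input, and $u_j$ is independent of $h_j$. Hence, for units in layer $l$,
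$$\|h_j-h_j^\circ\|\le n^C(e_{l-1}+\tau^{-1}),\qquad e_l\le\kappa^{-1}n^C(e_{l-1}+\tau^{-1}).$$
By induction $e_l\le\kappa^{-1/2}\tau^{-1}$ for all $l$.

For a surplus unit, $\|h_j-\tilde h_j\|\le n^Ce_{l-1}$. So (D.2) gives $\sqrt{S_j}\le\sqrt{S_j^*}+n^C\kappa^{-1/2}$, and therefore $H_j-\rho_j\le n^C\kappa^{-1/2}$. All surplus units together contribute $o(1)$ to $\Psi'$.

Each unit of $f^\circ$ contributes at most $Cr\log\tau\le C\log^7n$. Also $\|f_a-f^\circ\|\le n^C\tau^{-1/2}$. Apply the sub-Gaussian bound to the fixed vector $\mathbb E_{Q^\circ}f_a-f^\star$. With probability tending to one,
$$\mathcal E(\widehat Q)\le\mathcal E(Q^\circ)\le\sum_j\rho_j+\tfrac12|\xi|^2+Ck\log^7n .\tag{D.3}$$

**Step 3: cheap units vanish.** Now let $Q=\widehat Q$ and $\mathcal A=\{j:H_j>\frac16\log\tau\}$. Since $\rho_j\le C\log\log n$,
$$\Psi'(Q)\ge\tfrac1{12}|\mathcal A|\log^6n .\tag{D.4}$$
If $j\notin\mathcal A$, then $S_j\le\tau^{1/3}$, and by (A.3) the density of its bias is at most $\tau^{1/6}$. Split according to whether some activation exceeds $\tau^{-2/3}$. This gives
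$$Q(h_j\ne0\text{ on the design})\le n\tau^{1/6}\tau^{-2/3}+S_j\tau^{-2}\tau^{4/3}\le2n\tau^{-1/3}.$$
Let $G$ be the event that all units outside $\mathcal A$ vanish on the design. Then $Q(G^c)\le n^{-2}$.

**Step 4: conclusion.** On $G$, the function $f_a$ agrees on the design with a subnetwork of $|\mathcal A|$ units. Discard the nonnegative loss on $G^c$ and apply Lemma D.2:
$$\tfrac12\mathbb E_Q|Y-f_a|^2\ge\tfrac12|\xi|^2+\tfrac14\mathbb E_Q\big[\mathbf 1_G|f_a-f^\star|^2\big]-C(|\mathcal A|+1)\log^5n .$$
By (D.4), $C|\mathcal A|\log^5n\le\Psi'(Q)/2$. So (D.1) and (D.3) give
$$\mathbb E_Q\big[\mathbf 1_G|f_a-f^\star|^2\big]+\Psi'(Q)\le Ck\log^7n .$$

On $G$ we have $f_\theta-f_a=\tau\sum_{j\in\mathcal A}(v_j-a_j)h_j$. The right side has second moment $\sum_{j\in\mathcal A}\varsigma_j^2S_j\le4\Psi'(Q)+2|\mathcal A|$. Therefore
$$\mathbb E_Q\big[\mathbf 1_G|f_\theta-f^\star|^2\big]\le Ck\log^7n .$$
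Markov's inequality at the level $n\epsilon_n^2\log^8n$ proves the contraction claim. Finally, (D.4) gives $|\mathcal A|\le Ck\log n$, which proves the claim about the number of nonzero units. ∎
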